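\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}

\begin{document}

\title[Stability of weak relaxation shocks]
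{Stability of weak relaxation shock profiles without genuine nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all sufficiently weak smooth shock profiles of a symmetric
dissipative, genuinely coupled relaxation system are spectrally stable,
provided that the equilibrium speed of the shock family is simple. This
removes the genuine nonlinearity and the hypotheses on the profile from a
theorem of Mascia and Zumbrun. For Lax shocks we prove nonlinear orbital
stability in $L^1\cap H^2$, and existence of the profile under an entropy
condition. The background system may be characteristic with respect to the
shock. An example shows that simplicity cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

We study traveling waves of the relaxation system
\begin{equation}\label{relax}
 w_t+F(w)_x=Q(w),\qquad w=(u,v)\in\R^n\times\R^r,
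\end{equation}
where $F=(f,g)$ and $Q=(0,q)$ are $C^\infty$ near a state $w_0=(u_0,v_0)$ at
which $q$ vanishes and $\diff_vq$ is invertible. The equilibria near $w_0$
form a graph $v=v^*(u)$, and the {\sf relaxed} system is
\[
 u_t+f^*(u)_x=0,\qquad f^*(u):=f(u,v^*(u)).
\]
Two of our assumptions concern the full system and one the relaxed system.
\medskip

{\sl\noindent
{\sf A1.} Near $w_0$ there is a smooth symmetric positive definite matrix
$A_0(w)$ such that $A_0\,\diff F$ is symmetric and, at the equilibria,
$\zeta\cdot A_0\,\diff Q\,\zeta\le-c|\diff Q\,\zeta|^2$ for all
$\zeta\in\R^{n+r}$ and some $c>0$.\\
{\sf A2.} No eigenvector of $\diff F(w_0)$ belongs to $\ker\diff Q(w_0)$.\\
{\sf B.} The number $\alpha_0$ is a simple eigenvalue of $\diff f^*(u_0)$.}
\medskip

Assumptions {\sf A1--A2} are the usual symmetric dissipativity and genuine
coupling \cite{ShKa85,Yong01,MTZ12}. We write $\alpha(u)$ for the eigenvalue
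of $\diff f^*(u)$ near $\alpha_0$, and $\ell_0$ for a left eigenvector at
$u_0$.

\begin{definition}
A {\sf profile} is a nonconstant solution $W(x-st)$ of \eqref{relax}, with
$W=(U,V)$ of class $C^7$ and bounded together with these derivatives. It is
{\sf $\delta$-weak} if
\[
 |W-w_0|_{L^\infty}+|W'|_{L^\infty}+|s-\alpha_0|\le\delta .
\]
\end{definition}

For small $\delta$, such a profile has limits $W_\pm=(u_\pm,v^*(u_\pm))$ at
$\pm\infty$, and $\alpha(u_+)\le s\le\alpha(u_-)$ (Lemma \ref{profile}). We
call it a {\sf Lax} profile if both inequalities are strict, and {\sf sonic}
otherwise. In the moving frame, the linearized operator is
\[
 \cL w:=-(Aw)'+Bw,\qquad A:=\diff F(W)-sI,\quad B:=\diff Q(W).
\]
As in \cite{MaZu09}, $W$ is {\sf spectrally stable} if $\cL w=\lambda w$ has
no nonzero solution in $H^1$ when $\Real\lambda\ge0$ and $\lambda\ne0$.

In the next three theorems we assume {\sf A1--A2} and {\sf B}, and $\delta>0$
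is small, depending only on the system, $w_0$ and $\alpha_0$.

\begin{theorem}[Spectral stability]\label{spectral}
Every $\delta$-weak profile, Lax or sonic, is spectrally stable. Moreover,
$0$ is an algebraically simple eigenvalue of $\cL$ in $H^1$.
\end{theorem}

\begin{theorem}[Nonlinear stability]\label{nonlinear}
Let $W$ be a $\delta$-weak Lax profile. There are $\epsilon_W,C_W>0$ with the
following property. If
$E_0:=|\tilde w(\cdot,0)-W|_{L^1\cap H^2}\le\epsilon_W$, then the solution
$\tilde w$ of \eqref{relax} is global, and for some $C^1$ function $\gamma$
the perturbation $w(x,t):=\tilde w(x+st+\gamma(t),t)-W(x)$ satisfies
\begin{gather*}
 |w(t)|_{L^p}\le C_WE_0(1+t)^{-\frac12(1-\frac1p)}\qquad(2\le p\le\infty),\\
 (1+t)^{1/4}|w(t)|_{H^2}+(1+t)^{1/2}|\dot\gamma(t)|+|\gamma(t)|\le C_WE_0 .
\end{gather*}
\end{theorem}

\begin{theorem}[Existence]\label{existence}
Let $|u_\pm-u_0|+|s-\alpha_0|\le\delta^2$, $\alpha(u_+)<s<\alpha(u_-)$, and
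$f^*(u_+)-su_+=f^*(u_-)-su_-=:\phi_0$. Suppose that
\begin{itemize}
\item[{\sf E.}] no solution of $f^*(u)-su=\phi_0$ with $|u-u_0|\le\delta$ has
$\ell_0u$ strictly between $\ell_0u_+$ and $\ell_0u_-$.
\end{itemize}
Then there is a $\delta$-weak profile of speed $s$ with end states $W_\pm$.
\end{theorem}

Condition {\sf E} excludes intermediate states with the same shock speed, as
do the strict entropy conditions of Oleinik and Liu. It is automatic for a
genuinely nonlinear field.

\begin{remark}
Mascia and Zumbrun \cite{MaZu09} prove spectral stability when the field
$\alpha$ is genuinely nonlinear and the profile satisfies bounds on $W'$,
$W''$ and $W'/|W'|$ in terms of its amplitude (their hypothesis {\sf C}).
Neither is assumed here. In particular, $\alpha$ may have infinitely many
critical points along the wave curve, and the width of the profile is not
determined by its amplitude. We impose {\sf A1} at all equilibria near $w_0$,
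and the structure needed for the relaxed system follows from it (Appendix
\ref{structure}). The multiplicities of the eigenvalues of $\diff F$, and of
the other eigenvalues of $\diff f^*$, may vary. Without {\sf B}, Theorem
\ref{spectral} is false even for Lax shocks (Proposition \ref{example}).
\end{remark}

We now describe the proof of Theorem \ref{spectral}. By Appendix
\ref{structure}, we may assume that $w_0=0$, $F(0)=0$, $\alpha_0=0$,
$A_0(0)=I$, and
\begin{equation}\label{normal}
 \bar A:=\diff F(0)=\bar A^t,\qquad
 \bar B:=\diff Q(0)=\diag(0,q_0),\qquad \Real q_0<0 .
\end{equation}
Then $\diff f^*(0)$ is the upper left block $\bar A_{11}$. Let $r_0$ be a
unit vector in its kernel. Subscripts $1$ and $2$ denote the first $n$ and the
last $r$ components. We factor $\cL=-D\cS$, where
\[
 \cS w:=\bigl((Aw)_1,\ (Aw)_2'-\diff q(W)w\bigr),\qquad D(z,v):=(z',v).
\]
The {\sf integrated} operator is $L:=-\cS D$. It acts on pairs $X=(z,v)$ in
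the space $\cH^k$ with norm $\|X\|_k^2:=|z|_{L^2}^2+|DX|_{H^k}^2$. For
$k\in\{2,3,4\}$, put
\begin{gather*}
 |z|_{W'}^2:=\int|z|^2|W'|\,dx,\qquad Z(X)^2:=|z|_{W'}^2+|DX|_{H^k}^2,\\
 \sE(G)^2:=\int\Bigl(|G_1|^2+\sum_{j\le k}|\partial_x^jDG|^2\Bigr)
 \frac{dx}{|W'|}.
\end{gather*}
The first estimate controls everything by the principal component of $z$.

\begin{proposition}[Goodman estimate]\label{goodman}
For a $\delta$-weak profile there is a Hermitian form $\cF$, uniformly
equivalent to $\|\cdot\|_k^2$, such that on the domain of $L$ in $\cH^k$
\begin{equation}\label{good}
 \Real\cF(X,LX)+c\,Z(X)^2\le C\,|r_0\cdot z|_{W'}^2 .
\end{equation}
\end{proposition}

Genuine nonlinearity would give the principal component a favorable sign in
this calculation. In its absence we use the weight of Matsumura and Nishihara
\cite{MaNi94}. This weight admits no upper bound in terms of the amplitude, so
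the coupling with the other families cannot be treated as a small error. We
remove that coupling to all orders in $\lambda$ for frozen coefficients. The
remaining errors carry a factor $|W'|$, which compensates for the weight. The
outcome is the following bound, uniform down to $\lambda=0$.

\begin{proposition}[Resolvent estimate]\label{resolvent}
Let $W$ be $\delta$-weak, $\Real\lambda\ge0$, $X\in\cH^k$ and
$(\lambda-L)X=G$. If $G=0$, or if $W$ is a Lax profile and $\sE(G)<\infty$,
then
\begin{equation}\label{res}
 \Real\lambda\,\|X\|_k^2+Z(X)^2\le C_W\,\sE(G)^2 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{spectral}]
Let $w\in H^1$ and $\cL w=\lambda w$, with $\Real\lambda\ge0$. By Lemmas
\ref{kawashima} and \ref{profile}, $w\in H^6$. If $\lambda\ne0$, then
$X:=-\lambda^{-1}\cS w$ satisfies $DX=w$ and $LX=\lambda X$, so \eqref{res}
gives $w=0$.

If $\lambda=0$, then $(Aw)_1$ is constant, hence zero. Subtracting a multiple
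of $W'$, we arrange that $r_0\cdot u(0)=0$, and then Lemma \ref{local} gives
$w=0$. Finally, $\cL w=W'$ has no solution in $H^1$, since integrating its
first component would give $u_+=u_-$.
\end{proof}

\subsection*{Discussion and open problems}

For genuinely nonlinear fields and $\det A\ne0$, weak profiles were constructed
in \cite{YoZu00,MaZu02} and shown to be spectrally stable by Plaza and Zumbrun
\cite{PlZu04}. The condition $\det A\ne0$ was removed from the spectral result
in \cite{MaZu09}. M\'etivier, Texier and Zumbrun \cite{MTZ12} removed it from
the existence theory by a Nash--Moser iteration, and verified the bounds on
the profile needed for that spectral result; see also \cite{DrYo06,MeZu09}.
They assume genuine nonlinearity and a further condition on the
Chapman--Enskog viscosity. Theorem \ref{existence} needs neither, although it
does not give their asymptotic expansion. A related genuinely nonlinear class
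is treated in \cite{Bar24}.

For fields that are not genuinely nonlinear, the closest results are those of
Fries \cite{Fri98,Fri00} and Freist\"uhler, Szmolyan and W\"achtler
\cite{FSW14} for artificial viscosity, and those of Liu, Wang and Yang
\cite{LWY98} and H.~Liu \cite{Liu03} for the Jin--Xin model with perturbations
of zero mass. Combining the weights of Goodman \cite{Good86} and of
\cite{MaNi94} is Fries's idea. The combination of Goodman and Kawashima
estimates in Proposition \ref{goodman} comes from \cite{HuZu02,MaZu09}.

The nonlinear theory of \cite{MaZu02,MaZu05} uses pointwise Green function
bounds. It requires $\det A\ne0$ and constant multiplicities, as do the recent
damping estimates of \cite{Bar26}. Nonlinear stability without the
noncharacteristic condition was posed as a problem in \cite{MaZu09}. Theorem
\ref{nonlinear} solves it for weak Lax shocks, with the data and rates of
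\cite{MaZu05}. We keep the nonlinear iteration of \cite{MaZu05}, but derive
the linear decay from \eqref{res} and the fact that $\cS w$ solves the
integrated equation.

We do not prove nonlinear stability of sonic profiles, convergence of
$\gamma(t)$, or any multidimensional result. The constants in Theorem
\ref{nonlinear} depend on the profile.

\subsection*{Notation and basic tools}

The $L^2$ product is $\langle\cdot,\cdot\rangle$, and the real part of a
matrix is its Hermitian part. Constants $C,c>0$ are independent of the
profile, while $C_W,c_W>0$ may depend on it. Four small parameters are chosen
in the order $\kappa,\theta,\delta_1,\delta$. Constants may depend on the
first two once these are fixed, but $C$ and $c$ do not depend on $\delta_1$ or
$\delta$. Set
\begin{gather*}
 \omega_y(x):=\sech\theta(x-y),\qquad |w|_{k,y}:=|\omega_yw|_{H^k},\\
 [w]_k:=\sup_y|w|_{H^k(y,y+1)}\simeq\sup_y|w|_{k,y}.
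\end{gather*}
The space where $|\cdot|_{k,0}$ is finite is $H^k_\omega$. We write $J_R$ for
convolution with $R^{-1}j(\cdot/R)$, where $j\in C_c^\infty$ has integral one,
and $J:=J_1$. We fix a smooth $\psi$ equal to $1$ on $(-\infty,1]$ and to $0$
on $[2,\infty)$.

We use the standard theory of symmetrizable hyperbolic systems \cite{Kato75}.
The linear operators below generate $C_0$ semigroups on the indicated Sobolev
spaces. By Friedrichs' lemma it suffices to check energy inequalities for
smooth functions. The nonlinear problem is locally well posed for small $H^2$
perturbations, and solutions continue as long as that norm stays small.

\section{Estimates for the relaxation system}

For $1\le k\le8$, call $\cM=-(\diff F(\tilde W)-sI)\partial_x+B_1$
{\sf $k$-admissible} if
\[
 |\tilde W'|_{L^\infty}+[\tilde W]_k+[B_1-\bar B]_k+|s|\le\delta_1 .
\]

\begin{lemma}[Kawashima estimate]\label{kawashima}
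Let $\cM$ be $k$-admissible. There is a Hermitian form $\cE_k$, uniformly
equivalent to $|\cdot|_{H^k}^2$, such that
\begin{equation}\label{kawa}
 \Real\cE_k(w,\cM w)\le-c\bigl(|v|_{L^2}^2+|w'|_{H^{k-1}}^2\bigr)
 +C\delta_1|w|_{L^2}^2 .
\end{equation}
Moreover, $|e^{t(\cM-\kappa J)}w|_{k,y}\le Ce^{-ct}|w|_{k,y}$. If
$\Real\lambda\ge0$, $w\in H^1_\omega$ and $(\lambda-\cM)w=h\in H^k_\omega$,
then $w\in H^k_\omega$ and
\begin{equation}\label{damp}
 |w|_{k,y}\le C\bigl(|w|_{0,y}+|h|_{k,y}\bigr).
\end{equation}
The last two statements also hold without weights.
\end{lemma}

\begin{proof}
Take $K$ from Lemma \ref{struct} and $A_0=A_0(\tilde W)$, and set
\[
 \cE_1(w):=M\langle w,A_0w\rangle+\langle w',A_0w'\rangle
 +\langle w',Kw\rangle .
\]
Integration by parts shows that, up to $O(M\delta_1)|w|_{H^1}^2$, the quantity
$\Real\cE_1(w,\cM w)$ equals
\[
 M\Real\langle v,q_0v\rangle-\Real\langle w',(K\bar A-\bar B)w'\rangle
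 +\Real\langle w',K\bar Bw\rangle .
\]
Since $|\bar Bw|\le C|v|$, this gives \eqref{kawa} for $k=1$ when $M$ is
large. In general take $\cE_k(w):=\sum_{j<k}\cE_1(\partial_x^jw)$. The
commutators contribute $O(\delta_1)|w|_{H^k}^2$.

Since $|w-Jw|_{H^k}\le C|w'|_{H^{k-1}}$, we have
\[
 -\kappa\Real\cE_k(w,Jw)\le-\tfrac\kappa2\cE_k(w)+C\kappa|w'|_{H^{k-1}}^2 .
\]
Hence $\Real\cE_k(w,(\cM-\kappa J)w)\le-\frac\kappa4\cE_k(w)$ for small
$\kappa$ and $\delta_1\ll\kappa$. Conjugation by $\omega_y$ changes
$\cM-\kappa J$ by an operator of norm $O(\theta)$ on $H^k$. This proves
exponential decay, with or without weights. Finally,
$w=(\lambda-\cM+\kappa J)^{-1}(h+\kappa Jw)$ and $J$ is smoothing, which gives
\eqref{damp}.
\end{proof}

For constant coefficients and a single Fourier mode, the same calculation gives
\begin{equation}\label{symbol}
 \tau^2|w|\le C(1+\tau^2)\,|(i\tau\bar A-\bar B)w|,\qquad\tau\in\R .
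\end{equation}
Let $b_0:=-\bar A_{12}q_0^{-1}\bar A_{21}$ be the Chapman--Enskog viscosity.
By Lemma \ref{struct}, $b:=r_0\cdot b_0r_0>0$.

We next construct the slow solutions for frozen coefficients
$A=\diff F(\tilde w)-sI$ and $B=\diff Q(\tilde w)$. They are parametrized by
\[
 Y=(\phi,\xi):=\Gamma w:=\bigl((Aw)_1,\ r_0\cdot u\bigr)\in\C^{n+1}.
\]
A bar on a matrix denotes its value at $(\tilde w,s,\lambda)=0$.

\begin{lemma}\label{slow}
For $(\tilde w,s,\lambda)$ near $0$ there are smooth matrices $\cR$ and $\cN$,
real for real $\lambda$, such that
\[
 \Gamma\cR=I,\qquad A\cR\cN=(B-\lambda)\cR .
\]
The last row of $\cN$ is $\nu=(-\mathsf n,a)$ with $a$ scalar, and
$\cR_1=(-\sM,\mathsf r)$ with $\mathsf r$ a column, where
\[
 \bar a=0,\qquad\bar{\mathsf n}=r_0^t/b,\qquad\bar{\mathsf r}=r_0,\qquad
 \bar\cN^2=0 .
\]
If $\lambda=0$ and $\tilde w=(\tilde u,v^*(\tilde u))$, then $a$ has the same
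sign as $\alpha(\tilde u)-s$.
\end{lemma}

\begin{proof}
The map $\cG(w,\sigma):=(\bar\Gamma w,\ \sigma\bar A_{21}r_0-q_0v)$ is
invertible on $\C^{n+r}\times\C$. Indeed, $\cG(w,\sigma)=((\phi,\xi),0)$
reduces to
\[
 \bar A_{11}u-\sigma b_0r_0=\phi,\qquad r_0\cdot u=\xi,
\]
which has a unique solution, with $\sigma=-r_0\cdot\phi/b$.

Define the first $n$ rows of $\cN$ to be $-\lambda\cR_1$. It remains to solve
$\Gamma\cR=I$ and $(A\cR)_2\cN=((B-\lambda)\cR)_2$ for $(\cR,\nu)$. At the
origin, a solution has $j$th column $\cG^{-1}(e_j,0)$; its last column is
$((r_0,0),0)$. The linearization is triangular in the columns, with diagonal
blocks $\cG$. The implicit function theorem therefore applies.

For the last statement, let $\rho$ be the last column of $\cR$. Then
$(A\rho)_1=0$ and $\diff q\,\rho=a(A\rho)_2$, so
\[
 (\diff f^*-sI)\rho_1=-a\,\diff_vf\,(\diff_vq)^{-1}(A\rho)_2
 =a\,(b_0r_0+o(1)).
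\]
Multiply by the left eigenvector of $\diff f^*$ close to $r_0^t$.
\end{proof}

The next lemma replaces the ODE theory that is unavailable when $A$ is
singular.

\begin{lemma}\label{local}
Let $\cM$ be $k$-admissible with $k\ge2$, and let $\Real\lambda\ge0$,
$|\lambda|\le\delta_1$. If $w\in H^1_\omega$ and
$(\lambda-\cM)w=h\in H^k_\omega$, then for all $y$
\begin{equation}\label{loc}
 |w|_{k,y}\le C\bigl(|\bar\Gamma w(y)|+|h|_{k,y}\bigr).
\end{equation}
Here $\bar\Gamma$ may be replaced by any matrix within $O(\delta_1)$ of it.
If $k\ge3$ and $\lambda=0$, there is exactly one solution for each
$h\in H^k_\omega$ and each prescribed value of $\bar\Gamma w(0)$.
\end{lemma}

\begin{proof}
Write the equation as $\bar Aw'-\bar Bw=\tilde h$, where
$|\tilde h|_{1,y}\le|h|_{1,y}+C\delta_1|w|_{2,y}$. Put $Y=\bar\Gamma w$,
$w^\perp=w-\bar\cR Y\in\ker\bar\Gamma$ and $\sigma=Y'-\bar\cN Y$. Then
\begin{equation}\label{grushin}
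 \bar A\bar\cR\sigma+(\bar A\partial_x-\bar B)w^\perp=\tilde h .
\end{equation}
Regard \eqref{grushin} as a square system for $(\sigma,w^\perp)$. At frequency
zero its symbol is injective: the first $n$ equations annihilate the first $n$
components of $\sigma$, and invertibility of $\cG$ does the rest. At frequency
$\tau\ne0$ it is surjective, as one sees by decomposing
$(i\tau\bar A-\bar B)^{-1}\tilde h$. For $|\tau|\ge1$, \eqref{symbol} gives
$|w^\perp|+|\sigma|/|\tau|\le C|\tilde h|$. Thus \eqref{grushin} has a bounded
solution operator from $H^1$ to $L^2\times H^1$.

Multiplication by $\omega_y$ produces the error $\omega_y'\bar Aw^\perp$,
which is absorbed for small $\theta$. So the same is true with weights:
\[
 |\sigma|_{0,y}+|w^\perp|_{1,y}\le C|\tilde h|_{1,y}.
\]
Since $\bar\cN$ is nilpotent, Duhamel's formula and Young's inequality give
$|Y|_{0,y}\le C(|Y(y)|+|\sigma|_{0,y})$. Together with \eqref{damp}, this
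proves \eqref{loc}. A small change in $\bar\Gamma$ is absorbed because
$|w(y)|\le C|w|_{1,y}$.

The argument also gives existence for constant coefficients. In general, join
this case to $\cM$ by admissible operators $\cM_t$, scaling $\tilde W$, $s$ and
$B_1-\bar B$ by $t\in[0,1]$. Define
\[
 \mathcal T_tw:=\bigl(w-\kappa(\kappa J-\cM_t)^{-1}Jw,\ \bar\Gamma w(0)\bigr),
 \qquad \mathcal T_t:H^2_\omega\to H^2_\omega\times\C^{n+1}.
\]
By the resolvent identity, $(\kappa J-\cM_t)^{-1}$ is norm continuous from
$H^3_\omega$ to $H^2_\omega$, so $\mathcal T_t$ is norm continuous. If
$\mathcal T_tw=(g_0,Y_0)$, then $-\cM_t(w-g_0)=\kappa Jg_0$. Hence
$\mathcal T_0$ is onto, and \eqref{loc} bounds $\mathcal T_t$ uniformly from
below. By the method of continuity $\mathcal T_1$ is onto. Take
$g_0=(\kappa J-\cM)^{-1}h$.
\end{proof}

From now on, $\Gamma$, $\cR$ and $\cN$ are evaluated at $(W(x),s,\lambda)$.

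\begin{lemma}\label{profile}
Let $W$ be $\delta$-weak. Then $\cL$ is $6$-admissible. Put $\Xi:=r_0\cdot U$
and $\varrho:=-\Xi'$. For one choice of the sign of $r_0$, we have $\varrho>0$
and
\begin{equation}\label{prof}
 |\partial_x^jW|\le C\varrho\quad(1\le j\le6),\qquad
 \varrho'/\varrho=a(W,s,0)+O(\varrho)=O(\delta).
\end{equation}
The limits $W_\pm$ exist and are equilibria, with $u_+\neq u_-$ and
$\alpha(u_+)\le s\le\alpha(u_-)$. For a Lax profile,
\begin{equation}\label{tail}
 \varrho(x)\le C_We^{-c_W|x-y|}\varrho(y)\qquad
 \text{for $y$ between $0$ and $x$}.
\end{equation}
Finally, let $\Real\lambda\ge0$, $|\lambda|\le\delta_1$, $w\in H^2_\omega$ and
$(\lambda-\cL)w=h\in H^2_\omega$. Then $Y=\Gamma w$ satisfies, at every point
$y$,
\begin{equation}\label{reduce}
 |w-\cR Y|+|\xi'-\nu Y|\le C\bigl(\varrho\,|Y|+|h|_{2,y}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $[W]_k\le C\delta$ for some $k\le6$; this holds for $k=1$. Then
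$\cM=-A\partial_x+\bar B$ is $k$-admissible, and
$-\cM W'=(B-\bar B-A')W'$. Moser's inequality bounds the $[\cdot]_k$ norm of
the right side by $C\delta[W']_k$. Thus \eqref{damp} gives
$[W']_k\le C\delta$. By induction $[W]_7\le C\delta$, and $\cL$ is
$6$-admissible.

Since $\cL W'=0$ and $\Gamma W'=(0,\Xi')$, \eqref{loc} gives
$|W'|_{6,y}\le C|\Xi'(y)|$. As $W$ is nonconstant, $\Xi'$ never vanishes, and
the first part of \eqref{prof} follows.

For $w$ as in the last statement, put
\[
 w^y(x):=\cR(y)\,e^{(x-y)\cN(y)}\,Y(y).
\]
This function solves the homogeneous equation frozen at $y$. It and its
derivatives are $O(e^{\theta|x-y|/4}|Y(y)|)$, because
$\cN=\bar\cN+O(\delta_1)$. The difference $w-w^y$ is annihilated by $\Gamma$
at $y$, and
\[
 (\lambda-\cL)(w-w^y)=h-\bigl((A-A(y))w^y\bigr)'+(B-B(y))w^y .
\]
So \eqref{loc} gives \eqref{reduce} with $\delta$ in place of $\varrho$.
Applied to $W'$, this yields $|\varrho'|\le C\delta\varrho$. Consequently
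$|\partial_x^jW(x)|\le C\varrho(y)e^{C\delta|x-y|}$ for $1\le j\le3$. The same
argument now gives \eqref{reduce} as stated, and applying it to $W'$ completes
\eqref{prof}.

Since $\Xi$ is bounded and monotone, $\int\varrho\le C\delta$. Hence $W$ has
limits, $\varrho\to0$ at infinity, and
\begin{equation}\label{jump}
 |u_+-u_-|\le C\,r_0\cdot(u_--u_+)=C\textstyle\int\varrho .
\end{equation}
The limits are equilibria because $q(W)=(AW')_2=O(\varrho)$. By \eqref{prof},
$\varrho'/\varrho\to a(W_\pm,s,0)$. These limits must be $\le0$ at $+\infty$
and $\ge0$ at $-\infty$. Lemma \ref{slow} gives the inequalities for $s$, and
\eqref{tail} when they are strict.
\end{proof}

\section{The reduced system for the integrated variables}

Put $a^*:=\diff f^*(U)-sI$ and $\Theta:=(\diff_vf\,(\diff_vq)^{-1})(W)$. Since
$V-v^*(U)=O(\varrho)$,
\begin{equation}\label{CE}
 (Aw)_1=a^*u+\Theta\,\diff q(W)w+O(\varrho)u .
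\end{equation}

\begin{proof}[Proof of Proposition \ref{goodman}]
We compute along $X_t=LX$, with $w=DX$. Then $z_t=-(Aw)_1$ and
$\diff q(W)w=v_t+(Aw)_2'$. By \eqref{CE}, the corrected variable
$\zeta:=z+\Theta v$ satisfies
\begin{gather*}
 \zeta_t+a^*\zeta'+(\mathcal Bw)'=O(\varrho)w,\\
 \mathcal Bw:=\Theta(Aw)_2-a^*\Theta v=-b_0u+O(|v|+\delta|w|).
\end{gather*}
Take $a_0$ and $K_*$ from Lemma \ref{struct}, and introduce the weight
\[
 S:=a_0(U)\Bigl(I-Ma^*\int_{-\infty}^x\varrho\Bigr)=I+O(M\delta).
\]
Both $S$ and $Sa^*$ are symmetric. If $M\delta\le1$, then
$(Sa^*)'=-M\varrho\,a_0(a^*)^2+O(\varrho)$. By {\sf B},
$|a^*\zeta|^2\ge c|\zeta|^2-C|r_0\cdot\zeta|^2$. So for a large fixed $M$,
\[
 \langle\zeta,(Sa^*)'\zeta\rangle\le-c|\zeta|_{W'}^2+C|r_0\cdot\zeta|_{W'}^2 .
\]
Using $\zeta'=u+O(|v'|+\varrho|v|)$, we obtain
\begin{align*}
 \tfrac12\tfrac{d}{dt}\langle\zeta,S\zeta\rangle
 &\le\tfrac12\langle\zeta,(Sa^*)'\zeta\rangle-\Real\langle u,b_0u\rangle+e_0,\\
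 \tfrac12\tfrac{d}{dt}\langle u,K_*z\rangle
 &\le-\Real\langle u,K_*\bar A_{11}u\rangle+e_0,
\end{align*}
where $e_0=C|w|_{L^2}|v|_{H^1}+C\delta^{1/2}(|\zeta|_{W'}^2+|w|_{L^2}^2)$.
The two terms in $u$ sum to at most $-c|u|_{L^2}^2$. Define
\[
 \cF(X):=\langle\zeta,S\zeta\rangle+\langle u,K_*z\rangle+M'\cE_k(w).
\]
For a large fixed $M'$, this form is equivalent to $\|X\|_k^2$, and
\eqref{kawa} absorbs the term $C|w|_{L^2}|v|_{H^1}$. The remaining errors are
absorbed when $\delta_1$ and $\delta$ are small. Since
$|\zeta-z|_{W'}\le C\delta^{1/2}|v|_{L^2}$, we get \eqref{good}.
\end{proof}

The formula for $\cF$ and \eqref{prof} also show that
\begin{equation}\label{Fprops}
\begin{gathered}
 |\cF(X,G)|\le C\,Z(X)\,\sE(G),\qquad \sE((\varrho z,0))\le C\,Z(X),\\
 \Real\cF(X,(\varrho z,0))\ge c|z|_{W'}^2-C\delta^{1/2}Z(X)^2 .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{resolvent}]
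Write $w=DX$, $Z=Z(X)$ and $\sE=\sE(G)$. By \eqref{good} and \eqref{Fprops},
\begin{equation}\label{start}
 \Real\lambda\,\|X\|_k^2+Z^2\le C|r_0\cdot z|_{W'}^2+C\sE^2 .
\end{equation}
The first component of the equation is $\lambda z+(Aw)_1=G_1$, so
\begin{equation}\label{lamz}
 |\lambda|\,|z|_{L^2}\le C(Z+\sE).
\end{equation}
If $|\lambda|\ge\delta_1$, then
$|z|_{W'}^2\le C\delta\delta_1^{-2}(Z+\sE)^2$, and \eqref{res} follows. From
now on $|\lambda|\le\delta_1$.

\emph{Step 1: separation of the principal mode.}
Put $e(y):=|G_1|_{0,y}+|DG|_{2,y}$. Since $\varrho'/\varrho=O(\delta)$, we
have $\int e^2/\varrho\le C\sE^2$. Apply \eqref{reduce} with $h=DG$ and
$\phi=G_1-\lambda z$. This gives
\[
 z'=\mathsf r\xi+\lambda\sM z+\ldots,\qquad
 \xi'=a\xi+\lambda\mathsf nz+\ldots,
\]
where the dots stand for $O(\varrho|\xi|+\varrho|\lambda||z|+e)$.

We seek a row $\pi$ and a scalar $d$, smooth in $(W,s,\lambda)$, with
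\[
 \pi\mathsf r=1,\qquad d\,\pi=\mathsf n+\lambda\pi\sM^2-\tilde a\,\pi\sM,
 \qquad\text{where }\tilde a:=a+\lambda\pi\sM\mathsf r .
\]
At the origin, $\pi=r_0^t$ and $d=1/b$ solve these equations. The
linearization
$(\dot\pi,\dot d)\mapsto(\dot\pi r_0,\ \dot\pi/b+\dot d\,r_0^t)$ is
invertible, so the implicit function theorem provides $\pi$ and $d$. The
function $d_0:=d(W,s,0)$ is real, with $d_0=1/b+O(\delta)$ and
$d_0'=O(\varrho)$. Set
\[
 p:=\pi z,\qquad \eta:=(\xi+\lambda\pi\sM z)/d .
\]
If the coefficients were constant and the dots absent, we would have exactly
$p'=d\eta$ and $\eta'=\tilde a\eta+\lambda p$. Derivatives of the coefficients
are $O(\varrho)$, and $\tilde a=\varrho'/\varrho+O(\varrho+|\lambda|)$ by
\eqref{prof}. Therefore
\begin{equation}\label{scalar}
 p'=d_0\eta+E_1,\qquad \eta'=\frac{\varrho'}{\varrho}\,\eta+\lambda p+E_2,
\end{equation}
with
\begin{align*}
 |E_1|&\le C\bigl((|\lambda|+\varrho)|\eta|+\varrho|z|+e\bigr),\\
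 |E_2|&\le C\bigl((|\lambda|+\varrho)|\eta|+\varrho|\lambda||z|+e\bigr).
\end{align*}
By \eqref{lamz}, $|\eta|_{L^2}+|\lambda||p|_{L^2}\le C(Z+\sE)$. It follows that
\begin{equation}\label{crude}
 |\lambda|\int|p||\eta|+\int|p||E_1|\le C(Z+\sE)^2 .
\end{equation}

\emph{Step 2: the weight.}
On $I=[-R,R]$ define
\[
 m:=\frac{(\Xi(-R)-\Xi)(\Xi-\Xi(R))}{\varrho},\qquad
 \mu:=2\Xi-\Xi(-R)-\Xi(R).
\]
Then $m\ge0$, $m(\pm R)=0$, and
\[
 m'+m\varrho'/\varrho=\mu,\qquad\mu'=-2\varrho,\qquad
 m\varrho\le C\delta^2,\qquad|\mu|\le C\delta .
\]
For a Lax profile, \eqref{tail} gives $m\le C_W$ uniformly in $R$. This bound
is used only for terms containing $e$, which vanish when $G=0$. From
\eqref{scalar},
\begin{align}
 (m\bar p\eta)'&=\mu\bar p\eta+md_0|\eta|^2+\lambda m|p|^2
   +m(\bar E_1\eta+\bar pE_2),\label{id1}\\
 \Bigl(\frac{\mu|p|^2}{2d_0}\Bigr)'&=\mu\Real(\bar p\eta)
   -\Bigl(\frac1{d_0}+O(\delta)\Bigr)\varrho|p|^2
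   +\frac{\mu}{d_0}\Real(\bar pE_1).\label{id2}
\end{align}
Put $I_1^2:=\int_Im|\eta|^2$ and $I_2^2:=|\lambda|^2\int_Im|p|^2$. We have
$\int_Im\varrho^2|z|^2\le C\delta^2Z^2$. So the Cauchy--Schwarz inequality
bounds $\mathrm{Err}:=\int_Im(|E_1||\eta|+|p||E_2|)$ as follows:
\begin{equation}\label{err}
 \mathrm{Err}\le C\bigl(\delta_1I_1^2+I_1I_2+\delta Z(I_1+I_2)\bigr)
 +C_W\sE(I_1+Z).
\end{equation}
Integrate \eqref{id1} over $I$, solve for $\lambda\int_Im|p|^2$, and multiply
its modulus by $|\lambda|$. By \eqref{crude},
\[
 I_2^2\le C\delta(Z+\sE)^2+C\delta_1(I_1^2+\mathrm{Err}).
\]
Together with \eqref{err}, this gives
\begin{equation}\label{I2}
 I_2^2\le C\delta_1(I_1^2+Z^2)+C_W\sE^2 .
\end{equation}
Next subtract \eqref{id2} from the real part of \eqref{id1} and integrate.
Since $\Real\lambda\ge0$,
\[
 c\Bigl(I_1^2+\int_I\varrho|p|^2\Bigr)\le\mathrm{Err}+C\delta(Z+\sE)^2
 +C\bigl(|p(R)|^2+|p(-R)|^2\bigr).
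\]
Insert \eqref{err} and \eqref{I2}, use Young's inequality, and absorb the terms
in $I_1^2$. Then let $R\to\infty$. The boundary terms vanish in the limit
because $z\in H^1$. We obtain
\[
 |p|_{W'}^2\le C\delta_1Z^2+C_W\sE^2 .
\]
Finally $r_0\cdot z=p+O(\delta_1)z$, so \eqref{start} yields \eqref{res}.
\end{proof}

\section{Linearized and nonlinear decay}

In this section $W$ is a $\delta$-weak Lax profile and $T(t):=e^{tL}$. The two
factorizations give
\[
 e^{t\cL}D=DT(t),\qquad \cS e^{t\cL}=T(t)\cS .
\]

\begin{lemma}\label{semigroup}
For $j=0,1,2$, we have $\|L^jT(t)X\|_2\le C_W(1+t)^{-j/2}\|X\|_{2+j}$.
\end{lemma}

\begin{proof}
We first show, for $k\in\{2,3,4\}$, that
\begin{equation}\label{bounded}
 \|T(t)X\|_k^2+\int_0^\infty Z(T(\tau)X)^2\,d\tau\le C_W\|X\|_k^2 .
\end{equation}
Let $L_0X:=LX-M_0(\varrho z,0)$. For a large fixed $M_0$ and small $\delta$,
\eqref{good} and \eqref{Fprops} give $\Real\cF(X,L_0X)\le-cZ(X)^2$. Thus
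\eqref{bounded} holds for $e^{tL_0}$. Also, for $\Real\lambda>0$, the function
$X^0=(z^0,v^0):=(\lambda-L_0)^{-1}G$ satisfies
\[
 \Real\lambda\,\|X^0\|_k^2+Z(X^0)^2\le C\|G\|_k^2/\Real\lambda .
\]
If $(\lambda-L)X=G$, then $(\lambda-L)(X-X^0)=M_0(\varrho z^0,0)$. By
\eqref{res} and \eqref{Fprops},
\[
 \|X\|_k\le C_W\|G\|_k/\Real\lambda,\qquad Z(X)\le C_WZ(X^0).
\]
The resolvent set of $L$ contains all large real $\lambda$. By the first
inequality and connectedness, it contains the open right half-plane. By the
second inequality and Plancherel's theorem for $e^{tL_0}$, the function
$(\lambda-L)^{-1}G$ belongs to the Hardy space $H^2$ of that half-plane for the
Hilbert norm $Z$, with norm at most $C_W\|G\|_k$. The Paley--Wiener theorem and
uniqueness of Laplace transforms give the integral bound in \eqref{bounded}.
Integrating \eqref{good} in time gives the other bound.

Now $\|LX\|_k\le C|DX|_{H^{k+1}}$. For $k=2,3$, \eqref{bounded} therefore gives
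\[
 t\,\|LT(t)X\|_k^2\le C_W\int_0^t\|LT(\tau)X\|_k^2\,d\tau
 \le C_W\|X\|_{k+1}^2 .
\]
The case $j=2$ follows from $L^2T(t)=(LT(t/2))^2$.
\end{proof}

Fix a nonzero $\chi\in C_c^\infty$ with $\chi\ge0$, and set
\[
 \beta(w):=\frac{\int\chi\,r_0\cdot u}{\int\chi\,\Xi'},\qquad
 w^\natural:=w-\beta(w)W' .
\]
Then $\beta(W')=1$. The next lemma recovers $w^\natural$ from $\cS w$.

\begin{lemma}\label{steady}
Let $\Phi=\cS w$. For $w\in H^3$ and $w\in H^4$, respectively,
\begin{gather*}
 |w^\natural|_{H^2}\le C_W\|\Phi\|_2,\\
 |w^\natural|_{L^\infty}\le C_W\bigl(\|\Phi\|_2^{1/2}\|L\Phi\|_2^{1/2}
 +\|L\Phi\|_2\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
Subtracting a multiple of $W'$ changes neither $\Phi$ nor $w^\natural$, so
assume that $\xi(0)=0$. Put $e(y):=|\Phi_1|_{0,y}+|D\Phi|_{2,y}$. We have
$-\cL w=D\Phi$ and $\phi=\Phi_1$. Thus \eqref{loc}, \eqref{prof} and
\eqref{reduce} give
\[
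 |w|_{2,y}\le C(|\xi(y)|+e(y)),\qquad
 |\xi'-(\varrho'/\varrho)\xi|\le C(\varrho|\xi|+e).
\]
Gronwall's inequality, applied outward from $0$, and \eqref{tail} give
$|\xi(y)|\le C_W\int e^{-c_W|x-y|}e(x)\,dx$. Taking $L^2$ and $L^\infty$ norms
in $y$ proves the first bound, and also
\begin{equation}\label{sup}
 |w^\natural|_{L^\infty}\le C_W\bigl(|\Phi_1|_{L^\infty}+|D\Phi|_{H^2}\bigr).
\end{equation}
Apply the first bound to $D\Phi$. With $\beta_0:=\beta(D\Phi)$, it reads
$|D\Phi-\beta_0W'|_{H^2}\le C_W\|L\Phi\|_2$. Sobolev's inequality on the two
half-lines then gives
\[
 \sup_{\pm x\ge0}|\Phi_1-\beta_0(U-u_\pm)|^2
 \le C_W\bigl(\|\Phi\|_2+|\beta_0|\bigr)\|L\Phi\|_2 .
\]
At $x=0$ these two functions differ by $\beta_0(u_+-u_-)$, and $u_+\ne u_-$.
So $|\beta_0|^2+|\Phi_1|_{L^\infty}^2$ obeys the same bound. Absorb $|\beta_0|$
and use \eqref{sup}.
\end{proof}

\begin{proposition}\label{linear}
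Let $p\in\{2,\infty\}$ and $\sigma_p:=\frac12(\frac12-\frac1p)$. Then
\begin{align}
 |(e^{t\cL}DG)^\natural|_{L^p}&\le C_W(1+t)^{-\sigma_p-1/2}\|G\|_1,
 \label{lin1}\\
 |(e^{t\cL}w)^\natural|_{L^p}&\le C_W(1+t)^{-\sigma_p-1/4}|w|_{L^1\cap H^1}.
 \label{lin2}
\end{align}
\end{proposition}

\begin{proof}
Apply Lemmas \ref{semigroup} and \ref{steady} with $\Phi=-LT(t)G$ and with
$\Phi=T(t)\cS w$. We get \eqref{lin1} with $\|G\|_4$ in place of $\|G\|_1$,
and
\begin{equation}\label{lin3}
 |(e^{t\cL}w)^\natural|_{L^p}\le C_W(1+t)^{-\sigma_p}|w|_{H^4}.
\end{equation}
To recover the lost derivatives, let $G(\tau):=e^{\tau(L-\kappa J)}G$. By
Lemma \ref{kawashima}, $DG(\tau)$ decays exponentially in $H^1$. Also
\[
 \partial_\tau G_1+\kappa G_1=\kappa(G_1-JG_1)-(A\,DG)_1,
\]
and the right side is bounded in $L^2$ by $C|DG|_{L^2}$. Hence
$\|G(\tau)\|_1\le Ce^{-c\tau}\|G\|_1$. Now \eqref{lin1} follows from
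$\|JG\|_4\le C\|G\|_1$ and
\[
 e^{t\cL}DG=DG(t)+\kappa\int_0^te^{(t-\tau)\cL}DJG(\tau)\,d\tau .
\]

For \eqref{lin2}, take $R=(1+t)^{1/2}$ and write $w=J_Rw+DG$. Here
$G_1=\int_{-\infty}^x(u-J_Ru)$ is the convolution of $u$ with a kernel of $L^2$
norm $CR^{1/2}$. Thus
\[
 \|G\|_1\le CR^{1/2}|w|_{L^1\cap H^1},\qquad
 |J_Rw|_{H^4}\le CR^{-1/2}|w|_{L^1},
\]
and we conclude by \eqref{lin1} and \eqref{lin3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
\emph{Step 1: decay.}
As long as the perturbation is small, the implicit function theorem determines
$\gamma(t)$ from the condition $\beta(w(t))=0$. Initially,
$|\gamma(0)|+|w(0)|_{L^1\cap H^2}\le C_WE_0$. Let $N_f,N_g,N_q$ be the
quadratic Taylor remainders of $f,g,q$ about $W$. Then
\begin{equation}\label{pert}
\begin{gathered}
 w_t=\cL w+\dot\gamma W'+DG,\\
 G:=(-N_f,\ N_q-\partial_xN_g)+\dot\gamma\,(u,v_x).
\end{gathered}
\end{equation}
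Applying $\beta$ and integrating by parts gives
$|\dot\gamma|\le C_W|w|_{L^\infty}$. By Moser's inequality,
$\|G\|_1\le C_W|w|_{L^\infty}|w|_{H^2}$. Put
\[
 \Lambda(t):=\sup_{\tau\le t}\bigl((1+\tau)^{1/4}|w(\tau)|_{H^2}
 +(1+\tau)^{1/2}|w(\tau)|_{L^\infty}\bigr),
\]
so that $\|G(\tau)\|_1\le C_W\Lambda(t)^2(1+\tau)^{-3/4}$ for $\tau\le t$.
Since $w=w^\natural$ and $(e^{t\cL}W')^\natural=0$, Duhamel's formula and
Proposition \ref{linear} give, for $p=2,\infty$,
\begin{align*}
 |w(t)|_{L^p}&\le C_WE_0(1+t)^{-\sigma_p-1/4}\\
 &\qquad+C_W\Lambda^2\int_0^t(1+t-\tau)^{-\sigma_p-1/2}(1+\tau)^{-3/4}\,d\tau\\
 &\le C_W(E_0+\Lambda^2)(1+t)^{-\sigma_p-1/4}.
\end{align*}
Equation \eqref{pert} can also be written as $w_t=\cM w+\dot\gamma W'$. Here
$\cM$ is $2$-admissible, with $\tilde W=W+w$ and speed $s+\dot\gamma$. The time
derivative of $A_0(\tilde W)$ is $O(\delta_1)$ in $L^\infty$, so \eqref{kawa}
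gives
\[
 \tfrac d{dt}\cE_2(w)+c\,\cE_2(w)\le C\bigl(|w|_{L^2}^2+|\dot\gamma|^2\bigr).
\]
Altogether, $\Lambda\le C_W(E_0+\Lambda^2)$ while $\Lambda$ is small. By
continuity, the solution is global and $\Lambda\le C_WE_0$. Interpolation
gives the $L^p$ bounds.

\emph{Step 2: boundedness of the shift.}
Let $a^*_\pm:=\diff f^*(u_\pm)-sI$. By the Lax inequalities, the unstable space
of $a^*_+$ and the stable space of $a^*_-$ are within $O(\delta)$ of those of
$\bar A_{11}$. By \eqref{jump}, they form with $\R(u_+-u_-)$ a direct
decomposition of $\R^n$. Choose a row $\ell$ that annihilates both spaces and
has $\ell(u_+-u_-)=1$. The matrices $a^*_\pm$ are diagonalizable over $\R$.
For $0\le t\le T$ and $T\ge1$, we may therefore define
\[
 \varphi(x,t):=\ell\,\psi\Bigl(\pm\frac{xI+(T-t)a^*_\pm}{\sqrt T}\Bigr),
 \qquad\pm x\ge0 .
\]
Only incoming speeds contribute, so $\varphi=\ell$ for $|x|\le\sqrt T$.
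Moreover, $\varphi$ is bounded, $\varphi_t+\varphi_xa^*_\pm=0$, and
\[
 T^{-1/4}|\varphi(\cdot,T)|_{L^2}+T^{1/4}|\varphi_x|_{L^2}
 +T^{3/4}\bigl(|\varphi_{xx}|_{L^2}+|\varphi_{xt}|_{L^2}\bigr)\le C_W .
\]
Test the first component of \eqref{pert} against $\varphi$. Use \eqref{CE} and
the identity $\diff q(W)w=v_t+(Aw)_2'-\dot\gamma V'-G_2$, and integrate by
parts. On the support of $\varphi_x$, both $\varrho$ and $a^*-a^*_\pm$ are
exponentially small. We obtain
\begin{multline*}
 \Bigl|\dot\gamma-\frac d{dt}\int(\varphi u-\varphi_x\Theta v)\,dx\Bigr|\\
 \le C_W\Bigl(T^{-3/4}|w|_{L^2}+T^{-1/4}\|G\|_1
 +e^{-c_W\sqrt T}|w|_{L^\infty}\Bigr).
\end{multline*}
By Step 1, the integral of the right side over $[0,T]$ is at most $C_WE_0$.
The same bound holds for $\int(\varphi u-\varphi_x\Theta v)$ at $t=0$, because
$w(0)\in L^1\cap L^2$, and at $t=T$, because
$|w(T)|_{L^2}\le C_WE_0T^{-1/4}$. Hence $|\gamma(T)|\le C_WE_0$. For $T\le1$
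this follows from the bound on $\dot\gamma$.
\end{proof}

\section{Construction of the profile}

\begin{proof}[Proof of Theorem \ref{existence}]
Put $\Xi_\pm:=r_0\cdot u_\pm$. These numbers differ, since
$u\mapsto(f^*(u)-su,\ r_0\cdot u)$ is injective near $0$. Let $\Xi_0$ be their
midpoint, and set
\[
 N(w):=Q(w)-\bar Bw,\qquad \Psi(w):=\psi(|w|^2/\delta^2)\,w .
\]
The set $\mathcal K:=\{\tilde W:[\tilde W]_8\le C_0\delta\}$ is convex and
compact in $C^1_{\rm loc}$. For $\tilde W\in\mathcal K$, Lemma \ref{local}
gives a unique $W\in H^8_\omega$ such that
\begin{gather*}
 (\diff F(\tilde W)-sI)W'-\bar BW=N(\tilde W),\qquad r_0\cdot U(0)=\Xi_0,\\
 (\bar AW(0))_1=\phi_0-\bigl(f(\tilde W)-s\tilde U-(\bar A\tilde W)_1\bigr)(0).
\end{gather*}
By \eqref{loc},
\[
 |W|_{8,y}\le C\bigl(|W(y)|+C_0^2\delta^2\bigr),\qquad
 |W(0)|\le CC_0^2\delta^2 .
\]
Thus $W$ has $H^8$ norm at most $C\delta$ on every unit interval where
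$\Psi(W)$ does not vanish identically. Hence $[\Psi(W)]_8\le C\delta$, with $C$
independent of $C_0$ when $C_0^2\delta\le1$. Choose $C_0$ larger than this
constant. Then $\tilde W\mapsto\Psi(W)$ maps $\mathcal K$ to itself. It is
continuous, by the bound in $H^8_\omega$, local compactness and uniqueness. The
Schauder--Tychonoff theorem gives a fixed point $\tilde W=\Psi(W)$.

Let $I$ be the component of $\{|W|<\delta\}$ containing $0$. On $I$, the
function $W$ solves the true profile equation, and $f(W)-sU=\phi_0$. On the
whole line, $W-W_\pm$ solves the same linear equation as $W$, with right side
$N(\Psi(W))-N(W_\pm)$. The first two derivatives of $N\circ\Psi$ are
$O(\delta)$ and $O(1)$, and $W'=O(\delta)$ wherever they do not vanish. So this
right side has $|\cdot|_{2,y}$ norm at most $C\delta|W-W_\pm|_{2,y}$. For
$y\in I$, conservation of the flux gives
$|(\bar A(W(y)-W_\pm))_1|\le C\delta|W(y)-W_\pm|$. Therefore \eqref{loc} yields
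\begin{equation}\label{trap}
 |W-W_\pm|_{2,y}\le C\,|\Xi(y)-\Xi_\pm|,\qquad y\in I .
\end{equation}
If $\Xi$ took either value $\Xi_\pm$ on $I$, then $W\equiv W_\pm$,
contradicting $\Xi(0)=\Xi_0$. So $\Xi$ stays between these values, and
\eqref{trap} gives $|W|+|W'|\le C\delta^2$ on $I$. It follows that $I=\R$.

By {\sf E}, $W$ is not constant, so it is a $\delta$-weak profile. By Lemma
\ref{profile}, its limits are equilibria with flux $\phi_0$ and distinct values
of $\Xi$. By {\sf E} and \eqref{trap}, they are $W_-$ and $W_+$ in some order.
The inequalities for $s$ in Lemma \ref{profile} force the stated order.
\end{proof}

\appendix

\section{Consequences of the structural hypotheses}\label{structure}

The following facts are standard \cite{ShKa85,Yong01}; we include the short
proof.

\begin{lemma}\label{struct}
Under {\sf A1--A2} and {\sf B}, one can arrange the normalizations leading to
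\eqref{normal}. There is then a smooth symmetric positive definite $a_0(u)$,
with $a_0(0)=I$, such that $a_0\,\diff f^*$ is symmetric. There are also real
skew-symmetric matrices $K$ and $K_*$ such that
\[
 \Real(K\bar A-\bar B)>0,\qquad\Real(K_*\bar A_{11}+b_0)>0 .
\]
In particular, $r_0\cdot b_0r_0>0$.
\end{lemma}

\begin{proof}
At an equilibrium, $\ker\diff Q$ is the range of
$\iota:u\mapsto(u,\diff v^*u)$, and the range of $\diff Q$ is
$\{0\}\times\R^r$. Adding arbitrary elements of the kernel to $\zeta$ in
{\sf A1} shows that these spaces are $A_0$-orthogonal. Hence
$\iota^tA_0=(a_0,0)$, where $a_0:=\iota^tA_0\iota$, and
$a_0\,\diff f^*=\iota^tA_0\,\diff F\,\iota$ is symmetric. Now translate $w_0$
and $F(w_0)$ to $0$, pass to the frame of speed $\alpha_0$, replace $v$ by
$v-\diff v^*(0)u$, and make a block-diagonal linear change of variables. This
gives $A_0(0)=I$ and \eqref{normal}.

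Let $\mathsf a=\sum\mu_i\Pi_i$ be the spectral decomposition of a symmetric
matrix. Let $\mathsf b\ge0$ be symmetric, with no eigenvector of $\mathsf a$ in
its kernel. Then
$\mathsf k:=2\sum_{i\ne j}\Pi_i\mathsf b\Pi_j/(\mu_i-\mu_j)$ is skew-symmetric,
and
\[
 \Real(\mathsf k\mathsf a)+\mathsf b=\sum_i\Pi_i\mathsf b\Pi_i>0 .
\]
By {\sf A2}, this applies to the pair $(\bar A,-\Real\bar B)$. It also applies
to $(\bar A_{11},\Real b_0)$. Indeed,
$\Real b_0=-\bar A_{21}^t(\Real q_0^{-1})\bar A_{21}\ge0$ has kernel
$\ker\bar A_{21}$. An eigenvector $u$ of $\bar A_{11}$ in this kernel would
give an eigenvector $(u,0)$ of $\bar A$ in $\ker\bar B$.
\end{proof}

\section{An unstable weak profile}

\begin{proposition}\label{example}
There is a system with $n=r=3$ that satisfies {\sf A1--A2} at $w_0=0$, has
$\diff f^*(0)=0$, and has the following property. For every $\delta>0$, some
Lax shock has a $\delta$-weak profile for which $\cL$ has a positive
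eigenvalue.
\end{proposition}

\begin{proof}
Consider the Jin--Xin system
\[
 u_t+v_x=0,\qquad v_t+u_x=\nabla\Phi(u)-v,
\]
where $\Phi$ vanishes to third order at $0$. Assumption {\sf A2} is clear, and
{\sf A1} holds with
\[
 A_0=\begin{pmatrix}I&-\Phi''\\-\Phi''&I\end{pmatrix},\qquad
 \zeta\cdot A_0\,\diff Q\,\zeta=-|\diff Q\,\zeta|^2 .
\]
Set
\[
 \mathsf A(T):=\begin{pmatrix}18T-28T^3&14T^2-3\\14T^2-3&-10T\end{pmatrix}.
\]
For $T=\tanh x$ and $z_0:=\sech x\,(1,T)$, we have
$z_0'=\sech x\,(-T,1-2T^2)$, and
\begin{equation}\label{explicit}
 z_0''-2z_0=\sech x\,(2T^2-3,\ 6T^3-7T)=\mathsf A(T)z_0' .
\end{equation}
Write $u=(u_1,y)\in\R\times\R^2$. Put $\epsilon_j=4^{-j}$,
$\nu_j=e^{-1/\epsilon_j}$ and $T_j=u_1/\epsilon_j-4$, and define
\[
 \Phi:=\sum_{j\ge1}\nu_j\,\psi(T_j^2)
 \Bigl(\epsilon_j^2\bigl(T_j-\tfrac13T_j^3\bigr)
 +\tfrac12\,y\cdot\mathsf A(T_j)y\Bigr).
\]
The terms have disjoint supports, and $\Phi$ is smooth and flat at $u_1=0$.
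The functions $U=(\epsilon_j(4+\tanh\nu_jx),0)$ and $V=0$ form a standing
profile, which is $\delta$-weak for large $j$. The equilibrium speeds are
$\nu_j\{-1,2,21\}$ at $-\infty$ and $\nu_j\{-21,-2,1\}$ at $+\infty$. So the
shock is a Lax $2$-shock.

Let $z(x)=z_0(\nu_jx)$, and let $\lambda>0$ solve
$\lambda(\lambda+1)=2\nu_j^2$. By \eqref{explicit}, the pair $u=(0,z')$,
$v=(0,-\lambda z)$ is an eigenfunction of $\cL$ with eigenvalue $\lambda$.
\end{proof}

\end{document}
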